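\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\hor}{\mathcal H}
\newcommand{\ver}{\mathcal V}
\newcommand{\rie}{\mathrm{Riem}}
\newcommand{\sas}{\mathrm{Sas}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\Cut}{\mathbf{Cut}}

\title{A direct proof of the comparison theorems\\ on H-type sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the uniform sub-Hessian and sub-Laplacian comparison theorems of Baudoin, Grong, Rizzi and Vega-Molino on H-type foliations. The sub-Riemannian metric and its Riemannian approximations are treated at once, with no Jacobi fields and no passage to the limit. The sharp Bonnet--Myers theorem of the same authors follows from the same inequality.
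\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Consider a Riemannian manifold $(\M,g)$ whose tangent bundle is the orthogonal sum of a bracket-generating \emph{horizontal} bundle $\hor$ of rank $n$ and a \emph{vertical} bundle $\ver$ of rank $m$. For $\ve>0$ let $d_\ve$ be the distance of the metric
\[
g_\ve=g_\hor\oplus\frac1\ve g_\ver ,
\]
and let $d_0$ be the sub-Riemannian distance of $(\hor,g_\hor)$. Fix $x\in\M$ and put $r_\ve=d_\ve(x,\cdot)$. The Ricci curvature of $g_\ve$ has no lower bound independent of $\ve$, so the classical Laplacian comparison theorem says nothing about $r_0$.

Bounds for the sub-Laplacian $\Delta_\hor r_0$ were obtained by Hamiltonian methods for Sasakian manifolds in \cite{AL,LL} and for $3$-Sasakian manifolds in \cite{BR20}. Bounds for $\Delta_\hor r_\ve$ that survive as $\ve\to0$ were proved for Sasakian manifolds in \cite{BGKT}. Baudoin, Grong, Rizzi and Vega-Molino \cite{BGRV} extended them to H-type foliations with a parallel horizontal Clifford structure and the $J^2$ condition. Their main result \cite[Thms.\ 3.11, 3.12]{BGRV} says that a lower bound on the horizontal sectional curvature gives, for all $\ve\ge0$,
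\begin{multline}\label{eq:main}
\Delta_\hor r_\ve\le\frac{1-\|\nabla_\hor r_\ve\|^2}{r_\ve}+(n-m-1)F_\rie(r_\ve,K)\\
+F_\sas(r_\ve,K_1)+(m-1)F_\sas(r_\ve,K_2),
\end{multline}
with explicit functions $F_\rie,F_\sas$ and explicit $K,K_1,K_2$.

The proof in \cite{BGRV} introduces a pair of adjoint connections depending on $\ve$, and computes their Jacobi operator, which has terms of order $1/\ve$. It solves three model systems of differential equations, and removes $\ve$ from the resulting bounds by a monotonicity argument. The case $\ve=0$ then requires a separate theorem, on the $C^\infty$ convergence of $r_\ve$ to $r_0$ off the cut locus. The same scheme is used in \cite{BGNT}. The more recent papers \cite{B,BY} allow more general foliations, but their comparison theorems concern the distance of a fixed Riemannian metric.

\subsection*{One argument for all $\ve\ge0$}

We prove \eqref{eq:main}, and the Hessian bounds behind it, without any of these steps. The idea is to compare a geodesic only with curves that have, to first order, \emph{the same vertical velocity}. For such variations the second derivative of the energy contains no term in $1/\ve$, and one computation covers $\ve>0$ and $\ve=0$; see Theorem \ref{t:principle}. We evaluate it on four explicit vector fields. Each time the result is at most $\int(\dot a^2-ka^2)\,dt$ for a scalar function $a$. If $a$ is free, this gives $F_\rie$. If $a$ must have mean zero, so that the vertical displacement closes up, it gives $F_\sas$.

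The proof of \eqref{eq:main} ends with Theorem \ref{t:main}. From earlier work it uses only standard facts on geodesics and two curvature identities, all stated in Section \ref{s:prelim}. The rest of the paper applies Theorem \ref{t:principle} to two further results of \cite{BGRV}. These are the sharp bound for parallel torsion without the $J^2$ condition (Section \ref{s:noJ2}), and the Bonnet--Myers theorem that generalizes those of \cite{ABR,BI} (Section \ref{s:BM}).

The comparison theorems and the splitting of $\hor$ are due to \cite{BGKT,BGRV}. Our four test fields are essentially what the model fields of those papers become at $\ve=0$; the simplification is to use them for every $\ve$. The second variation among horizontal curves is classical, see \cite{ABB}, and \cite{Hughen,Rumin} for Myers-type theorems in dimension three. Describing comparison functions by linear-quadratic variational problems, as in Lemma \ref{l:scalar}, is the viewpoint of \cite{BR16,BR20}.

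\section{Preliminaries: H-type structures and second variation}\label{s:prelim}

\subsection{The connection and the H-type conditions}

Manifolds are connected, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ and gradients refer to $g$. Let $\nabla$ be the Hladky connection of the splitting \cite{Hladky}. It is metric, it preserves $\hor$ and $\ver$, and its torsion satisfies $T(\hor,\hor)\subset\ver$. In particular it is metric for every $g_\ve$. We write $\Hess(f)=\nabla df$ and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and $\Sec(X\wedge Y)=\langle R(X,Y)Y,X\rangle$ for orthonormal $X,Y$. For $Z\in\ver$, define a skew-symmetric endomorphism $J_Z$ of $\hor$ by
\[
\langle J_ZX,Y\rangle=\langle Z,T(X,Y)\rangle,\qquad X,Y\in\hor.
\]

We call $(\M,\hor,g)$ a \emph{totally geodesic foliation} if $\ver$ is tangent to a foliation with totally geodesic leaves and $g$ is bundle-like. Then $\nabla$ is the Bott connection, $T(\ver,\cdot)=0$, and $\Delta_\hor$ is the trace of $\Hess$ over $\hor$.

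\begin{definition}
The \emph{H-type condition} is $J_Z^2=-\|Z\|^2\,\mathrm{Id}$ for all $Z\in\ver$. The \emph{$J^2$ condition} is $J_ZJ_{Z'}X\in J_\ver X$ for all $X\in\hor$ and all orthogonal $Z,Z'\in\ver$. An \emph{H-type foliation} is a totally geodesic foliation satisfying the H-type condition. It has \emph{horizontally parallel torsion} if $\nabla_\hor T=0$. It has a \emph{parallel horizontal Clifford structure}, with constant $\kappa\in\R$, if in addition
\begin{equation}\label{eq:clifford}
(\nabla_ZJ)_{Z'}=-\kappa\left(J_ZJ_{Z'}+\langle Z,Z'\rangle\,\mathrm{Id}\right),\qquad Z,Z'\in\ver.
\end{equation}
\end{definition}

We quote two facts from \cite[Sections 2.2 and 3]{Hfol}. First, on a totally geodesic foliation with $\nabla_\hor T=0$,
\begin{equation}\label{eq:R}
R(U,V)W=R(U_\hor,V_\hor)W_\hor+R(U_\ver,V_\ver)W_\ver+(\nabla_WT)(U,V).
\end{equation}
This gives $\langle(\nabla_ZJ)_ZX,Y\rangle=\langle R(X,Y)Z,Z\rangle=0$, so $(\nabla_ZJ)_Z=0$ for $Z\in\ver$. Second, for a parallel horizontal Clifford structure, vertical planes have sectional curvature $\kappa^2$.

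Assume the H-type condition. Polarization gives
\begin{equation}\label{eq:polar}
J_ZJ_{Z'}+J_{Z'}J_Z=-2\langle Z,Z'\rangle\,\mathrm{Id},\qquad T(X,J_ZX)=\|X\|^2Z .
\end{equation}
For a unit vector $X\in\hor$, the map $Z\mapsto J_ZX$ is isometric, and we define $\hor_\rie(X)$, of dimension $n-m-1$, by the orthogonal splitting
\begin{equation}\label{eq:split}
\hor=\R X\oplus J_\ver X\oplus\hor_\rie(X).
\end{equation}
Note that $T(X,Y)=0$ for $Y\in\hor_\rie(X)$. Under the $J^2$ condition, each $J_Z$ preserves $\R X\oplus J_\ver X$, and hence also $\hor_\rie(X)$.

\subsection{Geodesics}

Fix $\ve\ge0$ and assume that $d_\ve$ is complete, as is the case when $g$ is complete. The complement of the cut locus $\Cut_\ve(x)$ consists of the points $y\ne x$ joined to $x$ by a unique minimizing geodesic, which is normal and has non-conjugate endpoints. This set is open and dense, $r_\ve$ is smooth on it, and $dr_\ve(y)$ is the final covector of the unit-speed geodesic; see \cite{A,RT} and \cite[Ch.\ 11]{ABB}.

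Let $y\notin\Cut_\ve(x)$, let $r=r_\ve(y)$, and let $\gamma:[0,r]\to\M$ be this geodesic. Using $g$, we view its covector as a vector field $\lambda=u+p$ along $\gamma$, with $u\in\hor$ and $p\in\ver$. Thus $\lambda(r)=\nabla r_\ve(y)$. A prime denotes $\nabla_{\dot\gamma}$. The Hamiltonian $\frac12(\|u\|^2+\ve\|p\|^2)$ is $\nabla$-parallel, so Hamilton's equations read (see \cite[Prop.\ 2.1]{GG})
\begin{equation}\label{eq:ham}
\dot\gamma=u+\ve p,\qquad\langle\lambda',w\rangle=\langle\lambda,T(w,\dot\gamma)\rangle\quad\text{for all }w\in T_\gamma\M.
\end{equation}

\subsection{The comparison principle}

Call a smooth vector field $W$ along $\gamma$ \emph{admissible} if $W(0)=0$ and
\[
B:=W'+T(W,\dot\gamma)\quad\text{is horizontal.}
\]
Here $B$ is the first-order change of the velocity in a variation with field $W$. The next theorem holds for any splitting and any $\ve\ge0$.

\begin{theorem}\label{t:principle}
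If $W$ is admissible and $w=W(r)$, then
\[
\Hess(r_\ve)(w,w)+\frac{\langle\nabla r_\ve,w\rangle^2}{r}\le I(W),
\]
where
\[
I(W)=\int_0^r\Big(\|B\|^2+\big\langle\lambda,\;T(W,B)+(\nabla_WT)(W,\dot\gamma)+R(W,\dot\gamma)W\big\rangle\Big)dt .
\]
\end{theorem}

\begin{proof}
For a variation $\Gamma(t,s)$ of $\gamma$, write $S=\partial_s\Gamma$ and $\dot\Gamma=\partial_t\Gamma$. By the definition of torsion,
\begin{equation}\label{eq:switch}
\nabla_s\dot\Gamma=\nabla_tS+T(S,\dot\Gamma).
\end{equation}
We choose $\Gamma$ with $\Gamma(0,s)=x$ and $S(\cdot,0)=W$. When $\ve=0$ we also need the curves $\Gamma(\cdot,s)$ to be horizontal. To arrange this, take compactly supported, time-dependent horizontal vector fields $U_t,P_t$ with $U_t=\dot\gamma$ and $P_t=B-\nabla_WU_t$ at $\gamma(t)$. Let $\Gamma(\cdot,s)$ be the integral curve of $U_t+sP_t$ issuing from $x$. By \eqref{eq:switch}, $S(\cdot,0)$ solves the linear equation $S'+T(S,\dot\gamma)=\nabla_SU_t+P_t$ with $S(0)=0$. So does $W$, and therefore $S(\cdot,0)=W$.

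By the Cauchy--Schwarz inequality,
\[
\frac1{2r}\,r_\ve(\Gamma(r,s))^2\le\frac12\int_0^r g_\ve(\dot\Gamma,\dot\Gamma)\,dt,
\]
with equality at $s=0$; here $g_0=g_\hor$. Hence the second derivatives at $s=0$ satisfy the same inequality. With $A=\nabla_sS|_{s=0}$, this reads
\begin{equation}\label{eq:second}
\Hess(r_\ve)(w,w)+\frac{\langle\nabla r_\ve,w\rangle^2}{r}+\langle\lambda(r),A(r)\rangle
\le\int_0^r\Big(\|B\|^2+\langle\lambda,\nabla_s\nabla_s\dot\Gamma\rangle\Big)dt .
\end{equation}
On the right we used that $\nabla_s\dot\Gamma=B$ is horizontal, and that $g_\ve(\dot\gamma,\cdot)=\langle\lambda,\cdot\rangle$. For $\ve=0$ the last identity holds on $\hor$, which contains $\nabla_s\nabla_s\dot\Gamma$.

Differentiating \eqref{eq:switch} at $s=0$ gives
\[
\nabla_s\nabla_s\dot\Gamma=A'+T(A,\dot\gamma)+T(W,B)+(\nabla_WT)(W,\dot\gamma)+R(W,\dot\gamma)W .
\]
By \eqref{eq:ham}, $\langle\lambda,A'+T(A,\dot\gamma)\rangle=\frac{d}{dt}\langle\lambda,A\rangle$. Since $A(0)=0$, the terms in $A$ cancel in \eqref{eq:second}.
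\end{proof}

\subsection{The comparison functions}

With $\theta=\sqrt k\,r$, which is imaginary for $k<0$, set
\[
F_\rie(r,k)=\sqrt k\cot\theta,\qquad
F_\sas(r,k)=\frac{\sqrt k\,(\sin\theta-\theta\cos\theta)}{2-2\cos\theta-\theta\sin\theta},
\]
and $F_\rie(r,0)=1/r$, $F_\sas(r,0)=4/r$. Let $\mathcal A$ be the set of smooth functions $a:[0,r]\to\R$ with $a(0)=0$ and $a(r)=1$. Let $\mathcal A_0\subset\mathcal A$ consist of those with $\int_0^ra\,dt=0$. Put
\[
Q_k(a)=\int_0^r(\dot a^2-ka^2)\,dt .
\]

\begin{lemma}\label{l:scalar}
Let $c,k\in\R$.
\begin{enumerate}[\rm (a)]
\item If $c\le Q_k(a)$ for all $a\in\mathcal A$, then $kr^2<\pi^2$ and $c\le F_\rie(r,k)$.
\item If $c\le Q_k(a)$ for all $a\in\mathcal A_0$, then $kr^2<4\pi^2$ and $c\le F_\sas(r,k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi=\sin\omega t$, with $\omega=\pi/r$ in (a) and $\omega=2\pi/r$ in (b). Adding $s\varphi$ to $a$ preserves the constraints. If $k\ge\omega^2$, integration by parts gives
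\[
Q_k(a+s\varphi)\le Q_{\omega^2}(a+s\varphi)=Q_{\omega^2}(a)+2s\dot\varphi(r),
\]
which is unbounded below in $s$. Hence $k<\omega^2$. Now take, respectively,
\[
a=\frac{\sin\sqrt k\,t}{\sin\theta},\qquad
a=\frac{(1-\cos\theta)(1-\cos\sqrt k\,t)-(\theta-\sin\theta)\sin\sqrt k\,t}{2-2\cos\theta-\theta\sin\theta},
\]
or $a=t/r$ and $a=3t^2/r^2-2t/r$ if $k=0$. The second denominator equals $4\sin\frac\theta2\,(\sin\frac\theta2-\frac\theta2\cos\frac\theta2)$, so neither denominator vanishes. In the first case $a\in\mathcal A$ and $\ddot a+ka=0$. In the second, $a\in\mathcal A_0$ and $\ddot a+ka$ is constant. Thus $Q_k(a)=\dot a(r)$, which is $F_\rie(r,k)$, respectively $F_\sas(r,k)$.
\end{proof}

\section{Uniform comparison theorems for H-type foliations}\label{s:uniform}

In this section $(\M,\hor,g)$ is a totally geodesic foliation, $\ve\ge0$, and $y\notin\Cut_\ve(x)$. We write
\[
r=r_\ve(y),\qquad h=\|\nabla_\hor r_\ve(y)\|,\qquad v=\|\nabla_\ver r_\ve(y)\|,
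\]
and assume $h\ne0$. For $\ve=0$ this is automatic, since $h=1$. Equations \eqref{eq:ham} become $u'=-J_pu$ and $p'=0$. So $\|u\|=h$ and $\|p\|=v$ along $\gamma$, and the unit field $e=u/h$ satisfies
\[
e'=-J_pe .
\]
Given $\rho\in\R$, and $\kappa$ as in \eqref{eq:clifford} when there is a Clifford structure, set
\begin{equation}\label{eq:K}
K=\rho h^2+\tfrac14v^2,\qquad K_1=\rho h^2+v^2,\qquad K_2=\rho h^2+(2-\kappa\ve)(\kappa\ve-1)v^2 .
\end{equation}

\subsection{The index form}

Write $W=X+Z$ with $X\in\hor$ and $Z\in\ver$. Then $W$ is admissible exactly when $W(0)=0$ and
\begin{equation}\label{eq:adm}
Z'=T(u,X),
\end{equation}
and in that case $B=X'$.

Suppose that the foliation is of H-type with horizontally parallel torsion. Then $(\nabla_WT)(W,\dot\gamma)=(\nabla_ZT)(X,u)$, and this term appears once more in $R(W,\dot\gamma)W$ by \eqref{eq:R}. Therefore
\begin{multline}\label{eq:index}
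I(W)=\int_0^r\Big(\langle X',X'+J_pX\rangle-\langle R(X,u)u,X\rangle\\
+2\langle(\nabla_ZJ)_pX,u\rangle-\ve\langle R(Z,p)p,Z\rangle\Big)dt .
\end{multline}
The last two terms vanish when $Z$ and $p$ are collinear. For the first term, if $Y$ is a unit horizontal field and $\mu\in\R$, then
\begin{equation}\label{eq:mu}
Y'=\mu J_pY,\quad X=aY\quad\Longrightarrow\quad\langle X',X'+J_pX\rangle=\dot a^2+\mu(\mu+1)v^2a^2 .
\end{equation}
Finally, let $E$ be a parallel unit vertical field along $\gamma$. Then $(J_Ee)'=\ve(\nabla_pJ)_Ee-J_EJ_pe$, so
\begin{align}
(J_Ee)'&=ve&&\text{if }p=vE,\label{eq:par}\\
(J_Ee)'&=(1-\kappa\ve)J_pJ_Ee&&\text{if }E\perp p\text{ and \eqref{eq:clifford} holds.}\label{eq:perp}
\end{align}

\subsection{Comparison along the geodesic}

\begin{theorem}\label{t:geod}
On any totally geodesic foliation, $\Hess(r_\ve)(e,e)\le(1-h^2)/r$ at $y$.
\end{theorem}

\begin{proof}
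The field $W=(t/r)e$ is admissible. As it is collinear with $u$, both $(\nabla_WT)(W,\dot\gamma)$ and $\langle\lambda,R(W,\dot\gamma)W\rangle$ vanish. Since $W'+J_pW=e/r$, we get $I(W)=\int_0^r\langle W',e/r\rangle\,dt=1/r$. Apply Theorem \ref{t:principle}, with $\langle\nabla r_\ve,e\rangle=h$.
\end{proof}

\subsection{Comparison in the Riemannian directions}

\begin{theorem}\label{t:riem}
Let $(\M,\hor,g)$ be an H-type foliation with a parallel horizontal Clifford structure and the $J^2$ condition, and let $1\le\ell\le n-m-1$. Assume that $\sum_{i=1}^\ell\Sec(X\wedge Y_i)\ge\ell\rho$ for all unit $X\in\hor$ and all orthonormal $Y_1,\dots,Y_\ell\in\hor_\rie(X)$. Then $Kr^2<\pi^2$, and for all orthonormal $Y_1,\dots,Y_\ell\in\hor_\rie(e)$ at $y$,
\[
\sum_{i=1}^\ell\Hess(r_\ve)(Y_i,Y_i)\le\ell\,F_\rie(r,K).
\]
\end{theorem}

The cases $\ell=1$ and $\ell=n-m-1$ are \cite[Thms.\ 3.4, 3.5]{BGRV}.

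\begin{proof}
The bundle $\R e\oplus J_\ver e$ is invariant under $J_p$. It is therefore parallel along $\gamma$, by $e'=-J_pe$, \eqref{eq:par} and \eqref{eq:perp}. Its complement $\hor_\rie(e)$ has the same two properties. So if we extend the $Y_i$ by $Y_i'=-\frac12J_pY_i$, they remain orthonormal and stay in $\hor_\rie(e)$.

For $a\in\mathcal A$, the fields $W_i=aY_i$ are admissible, because $T(u,Y_i)=0$. By \eqref{eq:index}, and \eqref{eq:mu} with $\mu=-\frac12$, we have $\sum_iI(W_i)\le\ell\,Q_K(a)$. Conclude by Theorem \ref{t:principle} and Lemma \ref{l:scalar}(a).
\end{proof}

\subsection{Comparison in the Sasakian directions}

\begin{theorem}\label{t:sas}
Let $(\M,\hor,g)$ be an H-type foliation with horizontally parallel torsion. Assume that $\Sec(X\wedge J_ZX)\ge\rho$ for all unit $X\in\hor$ and $Z\in\ver$. Let $E\in\ver_y$ be a unit vector and $Y=J_Ee$.
\begin{enumerate}[\rm (a)]
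\item If $\nabla_\ver r_\ve(y)=vE$, then $K_1r^2<4\pi^2$ and $\Hess(r_\ve)(Y,Y)\le F_\sas(r,K_1)$.
\item If $E\perp\nabla_\ver r_\ve(y)$ and there is a parallel horizontal Clifford structure, then $K_2r^2<4\pi^2$ and $\Hess(r_\ve)(Y,Y)\le F_\sas(r,K_2)$.
\end{enumerate}
\end{theorem}

These are \cite[Thms.\ 3.6, 3.8]{BGRV}, without the $J^2$ condition assumed there in (b).

\begin{proof}
Extend $E$ to a parallel field and put $Y=J_Ee$ along $\gamma$. For $a\in\mathcal A_0$ let $b(t)=\int_0^ta$, so that $b(0)=b(r)=0$. Take $W=X+Z$ with
\[
Z=hbE,\qquad X=aY-vb\,e\ \text{ in (a)},\qquad X=aY\ \text{ in (b)}.
\]
By \eqref{eq:polar}, $T(u,X)=haE=Z'$. So $W$ is admissible, with $W(r)=Y(r)$. In both cases $\langle R(X,u)u,X\rangle\ge\rho h^2a^2$. By Theorem \ref{t:principle} and Lemma \ref{l:scalar}(b), it suffices to bound $I(W)$ by $Q_{K_1}(a)$, respectively $Q_{K_2}(a)$.

(a) Here $Z$ and $p$ are collinear. From $Y'=ve=-J_pY$ and $e'=-vY=-J_pe$ we get
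\[
X'=(\dot a+v^2b)Y,\qquad X'+J_pX=\dot aY-va\,e .
\]
Since $\int_0^r\dot ab\,dt=-\int_0^ra^2dt$, formula \eqref{eq:index} gives
\begin{equation}\label{eq:K1}
I(W)\le\int_0^r\big(\dot a^2+v^2\dot ab-\rho h^2a^2\big)dt=Q_{K_1}(a).
\end{equation}

(b) The third term of \eqref{eq:index} vanishes, because
\[
\langle(\nabla_EJ)_pY,u\rangle=-\kappa\langle J_EJ_pJ_Ee,u\rangle=-\kappa\langle J_pe,u\rangle=0 .
\]
The fourth term is $-\ve\kappa^2v^2h^2b^2\le0$. By \eqref{eq:perp}, we may use \eqref{eq:mu} with $\mu=1-\kappa\ve$. Hence
\[
I(W)\le\int_0^r\big(\dot a^2+(1-\kappa\ve)(2-\kappa\ve)v^2a^2-\rho h^2a^2\big)dt=Q_{K_2}(a).\qedhere
\]
\end{proof}

\subsection{The sub-Laplacian comparison theorem}

\begin{theorem}\label{t:main}
Let $(\M,\hor,g)$ be a complete H-type foliation with a parallel horizontal Clifford structure of constant $\kappa$, satisfying the $J^2$ condition. Assume that $\Sec(X\wedge Y)\ge\rho$ for all horizontal planes, where $\rho\in\R$. Let $\ve\ge0$, and let $y\notin\Cut_\ve(x)$ satisfy $\nabla_\hor r_\ve(y)\ne0$. Then, with $K,K_1,K_2$ as in \eqref{eq:K},
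\[
\Delta_\hor r_\ve(y)\le\frac{1-h^2}{r}+(n-m-1)F_\rie(r,K)+F_\sas(r,K_1)+(m-1)F_\sas(r,K_2),
\]
where terms with coefficient zero are omitted. In particular, for $\ve=0$ and every $y\notin\Cut_0(x)$,
\[
\Delta_\hor r_0(y)\le(n-m-1)F_\rie(r,\rho+\tfrac14v^2)+F_\sas(r,\rho+v^2)+(m-1)F_\sas(r,\rho-2v^2).
\]
\end{theorem}

\begin{proof}
Choose an orthonormal basis $E_1,\dots,E_m$ of $\ver_y$ with $\nabla_\ver r_\ve(y)=vE_1$, and trace the Hessian along the splitting \eqref{eq:split} defined by $e$. Apply Theorem \ref{t:geod} to $e$, Theorem \ref{t:riem} to $\hor_\rie(e)$, Theorem \ref{t:sas}(a) to $J_{E_1}e$, and Theorem \ref{t:sas}(b) to $J_{E_2}e,\dots,J_{E_m}e$.
\end{proof}

\subsection{Parallel torsion without the \texorpdfstring{$J^2$}{J2} condition}\label{s:noJ2}

The next statement is \cite[Thm.\ 3.20]{BGRV}. A dimension count replaces the finer splitting used there.

\begin{theorem}
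Let $(\M,\hor,g)$ be a complete H-type foliation with $\nabla T=0$ and non-negative horizontal sectional curvature. For $\ve\ge0$ and $y\notin\Cut_\ve(x)$ with $h\ne0$,
\[
\Delta_\hor r_\ve(y)\le\frac{n+3m-h^2}{r}.
\]
\end{theorem}

\begin{proof}
Here $\kappa=0$, so \eqref{eq:index} gives $I(W)\le\int_0^r\langle X',X'+J_pX\rangle\,dt$. Write $p=vE$ with $E$ a parallel unit field. Let $N$ be the orthogonal complement of $e$ and $J_Ee$ in $\hor$. It has rank $n-2$, is invariant under $J_p$, and is parallel by \eqref{eq:par}.

Let $Y$ be a parallel unit section of $N$, let $a\in\mathcal A_0$ and $b=\int_0^ta$, and put
\[
X=aY-bJ_pY,\qquad Z=b\,T(u,Y).
\]
Since $Y\perp u$, the first identity in \eqref{eq:polar} gives $T(J_pu,Y)=T(u,J_pY)$, so \eqref{eq:adm} holds. Moreover $\langle X',X'+J_pX\rangle=\dot a^2+v^2\dot ab$, and so $I(X+Z)\le Q_0(a)$. Thus $\Hess(r_\ve)\le4/r$ on unit vectors of $N_y$. By \eqref{eq:K1}, the same bound holds on $J_Ee$.

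Next, extend any $Y\in N_y$ by $Y'=-\frac12J_pY$, put $X=(t/r)Y$, and solve \eqref{eq:adm} with $Z(0)=0$. Then $Z\perp E$, because $Y\perp J_Ee$. So the linear map $Y(r)\mapsto Z(r)$ has rank at most $m-1$, and its kernel has dimension at least $n-m-1$. On unit vectors of this kernel, \eqref{eq:mu} gives $\Hess(r_\ve)\le Q_0(t/r)=1/r$. Together with Theorem \ref{t:geod}, these bounds yield $r\Delta_\hor r_\ve(y)\le(1-h^2)+(n-m-1)+4m$.
\end{proof}

\section{The sharp Bonnet--Myers theorem beyond foliations}\label{s:BM}

We now drop the assumption that $\ver$ is a foliation, and take $\ve=0$. Let $\mathrm{Ric}_\hor(X,X)$ be the trace of $Y\mapsto\langle R(Y,X)X,Y\rangle$ over $\hor$. Let $Z_1,\dots,Z_m$ denote an orthonormal basis of $\ver$. The following is \cite[Thm.\ 4.1]{BGRV}.

\begin{theorem}
Assume that $d_0$ is complete, that $n>m+1$, and that the H-type and $J^2$ conditions hold. Let $\rho>0$. Assume that for every unit $X\in\hor$, every $Z\in\ver$ and every orthonormal basis $(Y_i)$ of $\hor_\rie(X)$,
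\begin{equation}\label{eq:trace}
\sum_i\langle(\nabla_{Y_i}J)_ZY_i,X\rangle=0
\end{equation}
and
\begin{multline}\label{eq:ric}
\mathrm{Ric}_\hor(X,X)-\sum_\alpha\Sec(X\wedge J_{Z_\alpha}X)\\
-\sum_\alpha\Big(\|(\nabla_XJ)_{Z_\alpha}X\|^2-\sum_\beta\langle(\nabla_XJ)_{Z_\alpha}X,J_{Z_\beta}X\rangle^2\Big)\ge(n-m-1)\rho .
\end{multline}
Then the sub-Riemannian diameter of $\M$ is at most $\pi/\sqrt\rho$, and $\M$ is compact with finite fundamental group.
\end{theorem}

\begin{proof}
Let $y\notin\Cut_0(x)$. Now $\dot\gamma=u$ is a unit field, and \eqref{eq:ham} still gives $u'=-J_pu$. Take the $Z_\alpha$ parallel along $\gamma$. Let $(Y_i)$ be an orthonormal frame of $L=\hor_\rie(u)$ that is parallel for the projected connection, so that $Y_i'\perp L$.

Since every $J_Z$ preserves $L$, we have $\langle J_pY_i,Y_i'\rangle=0$. Differentiating $\langle Y_i,u\rangle=\langle Y_i,J_{Z_\alpha}u\rangle=0$, and using this invariance again, gives
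\[
\langle Y_i',u\rangle=0,\qquad\langle Y_i',J_{Z_\alpha}u\rangle=-\langle Y_i,(\nabla_uJ)_{Z_\alpha}u\rangle .
\]
Also $(\nabla_uJ)_{Z_\alpha}u\perp u$ by skew-symmetry. Hence the left side of \eqref{eq:ric}, for $X=u$, equals $\sum_i\big(\Sec(u\wedge Y_i)-\|Y_i'\|^2\big)$.

For $a\in\mathcal A$ the field $aY_i$ is admissible, with $B=(aY_i)'$, and
\[
I(aY_i)=\int_0^r\Big(\dot a^2+a^2\big(\|Y_i'\|^2-\Sec(u\wedge Y_i)+\langle(\nabla_{Y_i}J)_pY_i,u\rangle\big)\Big)dt .
\]
By \eqref{eq:trace} and \eqref{eq:ric}, $\sum_iI(aY_i)\le(n-m-1)Q_\rho(a)$. Theorem \ref{t:principle} and Lemma \ref{l:scalar}(a) now give $r_0(y)<\pi/\sqrt\rho$. Such points $y$ are dense, so the diameter bound follows, and $\M$ is compact by completeness. The universal cover satisfies the same hypotheses, so it is compact as well.
\end{proof}

\end{document}
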